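\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Critical multitype branching processes in i.i.d. random environment:
an elementary proof of the survival asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Vatutin and Dyakonova that a critical
multitype branching process in i.i.d. random environment, started by one
particle of type $i$, survives $n$ generations with probability asymptotic to
$\beta_i n^{-1/2}$, where $0<\beta_i<\infty$. We treat the extinction moment
as a stopping time for the logarithm of the norm of the product of the mean
matrices, and find its tail directly. No harmonic function, change of measure
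or result from the theory of random matrix products is needed. The only limit
theorems we quote are the central limit theorem for i.i.d. variables and
Karamata's Tauberian theorem. The proof also shows that strong irreducibility
may be dropped from the hypotheses.
\end{abstract}

\section{Introduction and main results}

The study of branching processes in random environment (BPRE's) goes back to
Smith and Wilkinson \cite{SW}. For a critical process with one type, the
probability of survival for $n$ generations is, under moment conditions,
asymptotic to a positive multiple of $n^{-1/2}$. This is due to Kozlov
\cite{Koz} for fractional linear offspring laws and to Geiger and Kersting
\cite{GK} for general ones; see also \cite{AGKV}. For several types, Le Page,
Peign\'e and Pham \cite{LPP} found the order of this probability, and its
exact asymptotics in the fractional linear case. Vatutin and Dyakonova
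\cite{VD} then obtained the exact asymptotics for general offspring laws.
Further results are surveyed in \cite{VDsurvey}.

The multitype proofs known to us \cite{LPP,VD,LPP2} have two stages. The first
is a fluctuation theorem for products of positive random matrices, which
gives the probability that the logarithm of the norm stays above a fixed level
for $n$ steps. Its proof \cite{Pham} uses the spectral theory of transfer
operators, a martingale approximation, the construction of a harmonic function
and a coupling with Brownian motion. The second stage transfers this result to
the branching process. One changes the measure by means of the harmonic
function, proves that conditional expectations converge to expectations under
the new measure, and shows that a certain random series is finite under it.
In this note both stages are replaced by one elementary lemma on stopping
times.

We need some notation. For a vector or a matrix, $|\cdot|$ is the sum of the
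absolute values of its entries. Let $\mathbf{e}_1,\dots,\mathbf{e}_p$ be the
standard basis of row vectors in $\mathbb{R}^p$, let
$\mathbf{1}=(1,\dots,1)$, and let
$\mathbb{X}=\{\mathbf{x}\in[0,\infty)^p:|\mathbf{x}|=1\}$. We write
$y^{\pm}=\max(\pm y,0)$.

Let $\mathbf{f}=(f^{(1)},\dots,f^{(p)})$ be a random vector of $p$-variate
probability generating functions. The environment is a sequence
$\Pi=(\mathbf{f}_0,\mathbf{f}_1,\dots)$ of independent copies of $\mathbf{f}$.
Given $\Pi$, all particles reproduce independently, and the offspring of a
type $j$ particle of generation $n$ has generating function $f_n^{(j)}$. The
vector $\mathbf{Z}(n)$ counts the particles of each type in generation $n$.
Put
\begin{equation*}
M=(m_{jl})=\left(\frac{\partial f^{(j)}(\mathbf{1})}{\partial s_l}
\right)_{j,l=1}^p,\qquad
B^{(j)}=\left(\frac{\partial^2 f^{(j)}(\mathbf{1})}{\partial s_l\partial s_r}
\right)_{l,r=1}^p,
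\end{equation*}
\begin{equation*}
\mu=\sum_{j=1}^p|B^{(j)}|,\qquad \eta=\frac{\mu}{|M|^2},
\end{equation*}
and let $M_n,B_n^{(j)},\mu_n,\eta_n$ be the same quantities for
$\mathbf{f}_n$. For $0\le k<n$ set
\begin{equation*}
R_{k,n}=M_kM_{k+1}\cdots M_{n-1},\qquad S_{k,n}=\ln|R_{k,n}|.
\end{equation*}
By convention $R_{n,n}$ is the identity matrix and $S_{n,n}=0$. We abbreviate
$R_n=R_{0,n}$ and $S_n=S_{0,n}$.

The conditions below are numbered as in \cite{VD}.

\textbf{Condition H1}. $\E[|M|^{\varepsilon_0}]<\infty$ for some
$\varepsilon_0>0$.

\textbf{Condition H2}. The support of the law of $M$ acts strongly irreducibly
on $\mathbb{R}^p$. (We shall not use this condition.)

\textbf{Condition H3}. For some constant $b>1$, almost surely
$b^{-1}\le m_{ij}/m_{kl}\le b$ for all $i,j,k,l$. In particular, the entries
of $M$ are positive and finite.

\textbf{Condition H4}. The upper Lyapunov exponent
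$\lim_{n\to\infty}n^{-1}\E[S_n]$ is zero.

\textbf{Condition H5}. For some $\delta>0$, the event that
$|\mathbf{x}M|\ge e^{\delta}$ for all $\mathbf{x}\in\mathbb{X}$ has positive
probability.

\begin{theorem}
\label{T_main}Suppose that H1 and H3--H5 hold and that, for some
$\varepsilon>0$,
\begin{equation}
\E\left[|M|^{-\varepsilon}+\eta^{\varepsilon}\right]<\infty. \label{Mom}
\end{equation}
Then, for every $i\in\{1,\dots,p\}$, the limit
\begin{equation*}
\beta_i=\lim_{n\to\infty}\sqrt{n}\,
\Pb\left(\mathbf{Z}(n)\neq\mathbf{0}\mid\mathbf{Z}(0)=\mathbf{e}_i\right)
\end{equation*}
exists and belongs to $(0,\infty)$. Moreover, with
$\sigma^2=\lim_{n\to\infty}n^{-1}\Var S_n\in(0,\infty)$,
\begin{equation}
\beta_i=\frac{1}{\sigma}\sqrt{\frac{2}{\pi}}\,\lim_{k\to\infty}
\E\left[S_k;\mathbf{Z}(k)\neq\mathbf{0}\mid\mathbf{Z}(0)=\mathbf{e}_i\right].
\label{Beta}
\end{equation}
\end{theorem}

The main theorem of \cite{VD} assumes H1--H5 together with
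\begin{equation*}
\sup_{\mathbf{x}\in\mathbb{X}}\E\left[|\mathbf{x}M|^{-1}\right]<\infty,
\qquad \E\left[\eta^{1+\varepsilon}\right]<\infty\ \text{ for some }
\varepsilon>0.
\end{equation*}
Since $|\mathbf{x}M|\le|M|$, these two conditions give (\ref{Mom}) with
exponent $1$. Thus Theorem~\ref{T_main} contains that theorem in full.
Another set of moment conditions is treated in \cite{LPP2}. It asks less of
$|M|$ and more of $\eta$ than ours, and we do not consider it here.

The proof rests on Lemma \ref{L_stop}. It says that $\sqrt n\,\Pb(\nu>n)$
converges for \emph{every} stopping time $\nu$ such that $\sup_{n<\nu}S_n^-$
is integrable. By Markov's inequality the extinction moment is such a time,
so $\beta_i$ exists and is finite. A second application of the lemma, combined
with the second moment inequality, shows that $\beta_i>0$.

Several ideas are taken from earlier work. Novikov \cite{Nov96} used a
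Tauberian theorem to relate the tail of a stopping time to the mean of a
stopped martingale, and Lemma \ref{L_stop} is a version of this principle for
an almost additive sequence. For sums of independent variables, passage times
over moving boundaries are studied in \cite{Nov82,DSW}, and expressions like
(\ref{Beta}) appear in \cite{DSW}. Our splitting of the path at $\nu$ is akin
to the reflection arguments in \cite[Sections 2 and 3]{DW}. The inequalities
(\ref{Rows})--(\ref{Add}) and the central limit theorem for $S_n$ go back to
Furstenberg and Kesten \cite{FK}; see also \cite{Hen}. We prove them by
comparing $S_n$ with a sum over blocks, a comparison also used in \cite{Pen}.
Lemma \ref{L_quenched} is a multitype form of a bound of Agresti \cite{Agr},
and a similar estimate is derived from generating functions in \cite{VD}. What
we have not found in the literature is the application of Novikov's principle
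to the extinction moment itself, and the derivation of that principle from
(\ref{Add}) and the central limit theorem.

\section{Auxiliary results}

From now on the hypotheses of Theorem \ref{T_main} are in force and
$\mathbf{Z}(0)=\mathbf{e}_i$. We put $c=\ln(bp)>0$. The letter $C$ denotes
positive constants that depend only on the law of $\mathbf{f}$ and may change
from place to place. Let
\begin{equation*}
\mathcal{F}_n=\sigma\left(\mathbf{f}_0,\dots,\mathbf{f}_{n-1},
\mathbf{Z}(0),\dots,\mathbf{Z}(n)\right).
\end{equation*}
The sequence $(\mathbf{f}_n,\mathbf{f}_{n+1},\dots)$ is independent of
$\mathcal{F}_n$.

For $k<n$, two entries in the same column of $R_{k,n}$ differ by a factor of
at most $b$, because this is true of the first factor $M_k$. The same then
holds for any two row sums. Hence, for all $j$ and $k\le n$,
\begin{equation}
e^{S_{k,n}-c}\le|\mathbf{e}_jR_{k,n}|\le e^{S_{k,n}}. \label{Rows}
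\end{equation}
Since $|R_{k,n}|=\sum_{l,j}R_{k,m}(l,j)\,|\mathbf{e}_jR_{m,n}|$, it follows
that
\begin{equation}
S_{k,m}+S_{m,n}-c\le S_{k,n}\le S_{k,m}+S_{m,n},\qquad k\le m\le n.
\label{Add}
\end{equation}
(The cases with equal indices are trivial.)

We also use the i.i.d. weights
\begin{equation*}
w_n=1+|M_{n-1}|^{-1}+\eta_{n-1}|M_{n-1}|,\qquad n\ge1.
\end{equation*}
Note that $w_n$ is $\mathcal{F}_n$-measurable. By H1, (\ref{Mom}) and the
Cauchy--Schwarz inequality, $\E[w_1^{\alpha}]<\infty$ for some $\alpha>0$. The
variable $W=\ln\sup_{n\ge1}(w_nn^{-2/\alpha})\ge0$ satisfies
$\E[e^{\alpha W}]\le\E[w_1^{\alpha}]\sum_{n\ge1}n^{-2}<\infty$. Therefore
\begin{equation}
\ln w_n\le W+C\ln n\quad\text{for all }n\ge1,\qquad \E[W]<\infty.
\label{Weights}
\end{equation}

\begin{lemma}
\label{L_clt}The limit $\sigma^2=\lim_{n\to\infty}n^{-1}\Var S_n$ exists and
belongs to $(0,\infty)$. As $n\to\infty$,
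\begin{equation}
\E[S_n^-]\sim\sigma\sqrt{\frac{n}{2\pi}},\qquad
\Pb(S_n<u)\to\frac12\quad\text{for every }u\in\mathbb{R}. \label{Clt}
\end{equation}
\end{lemma}

\textbf{Proof}. The variable $\ln|M|$ has moments of all orders, so by
(\ref{Add}) the same is true of $S_n$, and
$k(\E[S_n]-c)\le\E[S_{kn}]\le k\E[S_n]$. Dividing by $k$ and using H4, we get
$0\le\E[S_n]\le c$.

Put $\sigma_n^2=n^{-1}\Var S_n$ and fix $m\ge1$. Cut $M_0,\dots,M_{n-1}$ into
$\lceil n/m\rceil$ consecutive blocks of length $m$, the last possibly
shorter. Let $U_n$ be the sum of the logarithms of the norms of the block
products. The full blocks are i.i.d., so $n^{-1}\Var U_n\to\sigma_m^2$ and
$(U_n-\E[U_n])/\sqrt n$ converges in law to $N(0,\sigma_m^2)$.

Applying (\ref{Add}) at both ends of a block, we see that altering this block
changes $S_n-U_n$ by at most $2c$. Revealing the blocks one at a time thus
represents $S_n-U_n-\E[S_n-U_n]$ as a sum of $\lceil n/m\rceil$ martingale
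differences bounded by $2c$. Consequently,
\begin{equation}
\limsup_{n\to\infty}n^{-1}\Var(S_n-U_n)\le4c^2/m. \label{Blocks}
\end{equation}
This gives $\limsup_n|\sigma_n-\sigma_m|\le2c/\sqrt m$ for every $m$. Hence
$\sigma_n$ has a finite limit $\sigma$, and $|\sigma-\sigma_m|\le2c/\sqrt m$.
Letting $m\to\infty$ in the $L^2$ approximation (\ref{Blocks}) shows that
$S_n/\sqrt n$ converges in law to $N(0,\sigma^2)$. This sequence is bounded in
$L^2$, so (\ref{Clt}) follows once we know that $\sigma>0$.

Suppose that $\sigma=0$. Then $\Var S_m\le4c^2$, and so $\E|S_m|\le3c$ for all
$m$. By H5, almost surely for every $r$ there is a $k$ with
$S_{k,k+r}\ge r\delta$. In view of (\ref{Add}), the time
$\tau=\min\{n:|S_n|>8c\}$ is therefore finite a.s. On $\{\tau=j\}$ with
$j\le n$ we have $|S_n|\ge7c-|S_{j,n}|$, and $S_{j,n}$ is independent of this
event. Thus $3c\ge\E|S_n|\ge4c\,\Pb(\tau\le n)\to4c$, a contradiction.
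\hfill$\square$

\medskip
We quote the following case of Karamata's Tauberian theorem
\cite[Section XIII.5, Theorem 5]{Fel}.

\begin{theorem}
\label{T_tauber}Let $u_0\ge u_1\ge\dots\ge0$. If
$\sqrt{1-s}\,\sum_{n\ge0}u_ns^n\to\ell\in[0,\infty)$ as $s\uparrow1$, then
$\sqrt{\pi n}\,u_n\to\ell$ as $n\to\infty$.
\end{theorem}

(For $\ell=0$ this follows from $nu_ns^n\le\sum_ku_ks^k$ with $s=1-1/n$.) The
next lemma is the main step.

\begin{lemma}
\label{L_stop}Let $\nu$ be a stopping time of $(\mathcal{F}_n)$ with values in
$\{1,2,\dots,\infty\}$. Suppose that $Y=\sup_{0\le n<\nu}S_n^-$ satisfies
$\E[Y]\le a$, where $1\le a<\infty$. Then
\begin{equation}
\E[\ln\nu]\le C+4\ln a,\qquad \E|S_\nu|<\infty, \label{Apriori}
\end{equation}
the limit $L(\nu)=\lim_{k\to\infty}\E[S_k;\nu>k]$ exists and is finite, and
\begin{equation}
\lim_{n\to\infty}\sqrt n\,\Pb(\nu>n)=\frac1\sigma\sqrt{\frac2\pi}\,L(\nu),
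\qquad L(\nu)\ge-\E[S_\nu]-2c. \label{Tail}
\end{equation}
\end{lemma}

\textbf{Proof}. For $0<s<1$ let $T$ be independent of the environment and of
the process, with $\Pb(T\ge n)=s^n$, $n\ge0$. Put
\begin{equation*}
\varphi_s=\E[S_T^-],\qquad
\psi_s(y)=\varphi_s-\E[(y+S_T)^-]=\int_0^y\Pb(S_T<-u)\,du.
\end{equation*}
The number $\psi_s(y)$ lies between $0$ and $y$. As $s\uparrow1$, we have
$T\to\infty$ in probability and $\E[\sqrt T]\sim\frac12\sqrt{\pi/(1-s)}$, so
(\ref{Clt}) yields
\begin{equation}
\varphi_s\sim\frac{\sigma}{\sqrt{8(1-s)}},\qquad \psi_s(y)\to\frac y2.
\label{Phi}
\end{equation}

\emph{Step 1: restarting at times $k$ and $\nu$.} Given $\mathcal{F}_j$ and
the event $\{T\ge j\}$, the variable $S_{j,T}$ has the unconditional law of
$S_T$. On this event $0\le S_T^--(S_j+S_{j,T})^-\le c$ by (\ref{Add}). Hence,
for $G\in\mathcal{F}_j$,
\begin{equation*}
0\le\E[S_T^-;G,\,T\ge j]-s^j\,\E[\varphi_s-\psi_s(S_j);G]\le c\,\Pb(G).
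\end{equation*}
Fix $k\ge0$. First take $j=k$ and $G=\{\nu>k\}$. Then take $G=\{\nu=j\}$ and
sum over $j>k$, which is legitimate since $\sum_js^j\E|S_j|<\infty$. We find
that both
\begin{align*}
&\E[S_T^-;\nu>k,\,T\ge k]-\E[s^k(\varphi_s-\psi_s(S_k));\nu>k],\\
&\E[S_T^-;\nu>k,\,T\ge\nu]-\E[s^\nu(\varphi_s-\psi_s(S_\nu));\nu>k]
\end{align*}
lie in $[0,c\,\Pb(\nu>k)]$. Here and below, a term with the factor $s^\nu$ is
zero on $\{\nu=\infty\}$. Subtracting and using
$\E[s^k-s^\nu;\nu>k]=\Pb(k\le T<\nu)$, we obtain
\begin{equation}
\begin{split}
\varphi_s\Pb(k\le T<\nu)={}&\E[s^k\psi_s(S_k)-s^\nu\psi_s(S_\nu);\nu>k]\\
&+\E[S_T^-;k\le T<\nu]+\Delta,\qquad|\Delta|\le c\,\Pb(\nu>k).
\end{split}
\label{Key}
\end{equation}
Note also that
\begin{equation}
0\le\E[S_T^-;k\le T<\nu]\le\E[Y(1-s^\nu)]\le a. \label{Before}
\end{equation}

\emph{Step 2: proof of (\ref{Apriori}).} Take $k=0$ in (\ref{Key}). Since
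$\psi_s(0)=0$ and $\psi_s(y)\ge\psi_s(y^+)-y^-$, we get
\begin{equation}
\varphi_s\Pb(T<\nu)+\E[s^\nu\psi_s(S_\nu^+)]\le a+c+\E[s^\nu S_\nu^-].
\label{Zero}
\end{equation}
Both terms on the left are nonnegative. On $\{\nu<\infty\}$ we have
$S_\nu\ge S_{\nu-1}-\ln w_\nu-c$ by (\ref{Add}), so (\ref{Weights}) gives
\begin{equation}
S_\nu^-\le Y+c+W+C\ln\nu. \label{Over}
\end{equation}
For $s=1-1/n$ with $n\ge2$,
\begin{gather*}
\E[s^\nu\ln\nu]=\E[\ln\nu;\nu\le T]\le\ln\E[1+T]=\ln n,\\
\Pb(T<\nu)\ge\Pb(T\le n)\,\Pb(\nu>n)\ge\tfrac12\Pb(\nu>n).
\end{gather*}
Inserting these bounds in (\ref{Zero}) and using (\ref{Phi}), we see that
$\Pb(\nu>n)\le C(a+\ln n)/\sqrt n$ for all $n\ge1$. Thus $\nu<\infty$ a.s.\
and
\begin{equation*}
\E[\nu^{1/4}]\le1+\sum_{n\ge1}n^{-3/4}\,\Pb(\nu>n)\le Ca.
\end{equation*}
Jensen's inequality gives the first part of (\ref{Apriori}). Now
$\E[S_\nu^-]<\infty$ by (\ref{Over}). Letting $s\uparrow1$ in (\ref{Zero}) and
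applying Fatou's lemma, we get $\E[S_\nu^+]<\infty$ as well.

\emph{Step 3: proof of (\ref{Tail}).} Let $s\uparrow1$ in (\ref{Key}) with $k$
fixed. By (\ref{Phi}), $\varphi_s\Pb(T<k)\le k(1-s)\varphi_s\to0$. By dominated
convergence, the first expectation in (\ref{Key}) tends to
$\frac12\E[S_k-S_\nu;\nu>k]$, and the second tends to $0$ in view of
(\ref{Before}). So $2\varphi_s\Pb(T<\nu)$ stays bounded, and each of its limit
points $L$ satisfies
\begin{equation*}
\bigl|L-\E[S_k-S_\nu;\nu>k]\bigr|\le2c\,\Pb(\nu>k)\qquad\text{for all }k\ge0.
\end{equation*}
The case $k=0$ gives $L\ge-\E[S_\nu]-2c$. Letting $k\to\infty$ gives
$\E[S_k;\nu>k]\to L$. Hence $L(\nu)$ exists and is the only limit point. By
(\ref{Phi}),
\begin{equation*}
\sqrt{1-s}\,\sum_{n\ge0}s^n\,\Pb(\nu>n)=\frac{\Pb(T<\nu)}{\sqrt{1-s}}
\longrightarrow\frac{\sqrt2}{\sigma}\,L(\nu),
\end{equation*}
and Theorem \ref{T_tauber} completes the proof. \hfill$\square$

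\medskip
The branching mechanism enters only through the following bounds on
$q_n=\Pb(\mathbf{Z}(n)\neq\mathbf{0}\mid\Pi)$.

\begin{lemma}
\label{L_quenched}For all $n\ge1$, almost surely
\begin{equation*}
e^{-5c}\Bigl(\sum_{k=1}^nw_ke^{-S_k}\Bigr)^{-1}\le q_n\le e^{S_n}.
\end{equation*}
\end{lemma}

\textbf{Proof}. Let $N=|\mathbf{Z}(n)|$. By (\ref{Rows}),
$\E[N\mid\Pi]=|\mathbf{e}_iR_n|$ lies between $e^{S_n-c}$ and $e^{S_n}$.
Markov's inequality gives the upper bound.

Classify the ordered pairs of distinct particles of generation $n$ by the
generation $k$ and the type $j$ of their last common ancestor, and by the
types $l,r$ of the two children of this ancestor from which they descend.
This gives
\begin{align*}
\E[N(N-1)\mid\Pi]&=\sum_{k=0}^{n-1}\sum_{j,l,r}R_k(i,j)\,B_k^{(j)}(l,r)\,
|\mathbf{e}_lR_{k+1,n}|\,|\mathbf{e}_rR_{k+1,n}|\\
&\le\sum_{k=0}^{n-1}\mu_ke^{S_k+2S_{k+1,n}}
\le e^{2S_n+3c}\sum_{k=0}^{n-1}\eta_k|M_k|\,e^{-S_{k+1}}.
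\end{align*}
In the last step we used $S_k\le S_{k+1}-\ln|M_k|+c$ and
$S_{k+1,n}\le S_n-S_{k+1}+c$. Adding $\E[N\mid\Pi]\le e^{2S_n}e^{-S_n}$, we get
\begin{equation*}
\E[N^2\mid\Pi]\le e^{2S_n+3c}\sum_{k=1}^nw_ke^{-S_k}.
\end{equation*}
The lower bound follows from $q_n\ge(\E[N\mid\Pi])^2/\E[N^2\mid\Pi]$.
\hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{T_main}}. The extinction moment
$\zeta=\inf\{n\ge1:\mathbf{Z}(n)=\mathbf{0}\}$ is a stopping time of
$(\mathcal{F}_n)$, and $\{\zeta>n\}=\{\mathbf{Z}(n)\neq\mathbf{0}\}$. For
$y>0$ the time $\tau_y=\inf\{n:S_n<-y\}$ depends only on $\Pi$. By the upper
bound in Lemma \ref{L_quenched},
\begin{equation*}
\Pb\Bigl(\sup_{n<\zeta}S_n^->y\Bigr)=\Pb(\tau_y<\zeta)
=\sum_{n\ge1}\E[q_n;\tau_y=n]\le e^{-y}.
\end{equation*}
So Lemma \ref{L_stop} applies to $\zeta$ with $a=1$. It shows that $\beta_i$
exists, is finite and is given by (\ref{Beta}).

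To see that $\beta_i>0$, take $a\ge1$ and consider the stopping time
\begin{equation*}
\nu=\inf\{n\ge1:S_n<\ln(n^2w_n)-a\},
\end{equation*}
which also depends only on $\Pi$. Since $w_n\ge1$, we have $S_n\ge-a$ for
$n<\nu$, and Lemma \ref{L_stop} applies again. By (\ref{Tail}),
(\ref{Weights}) and (\ref{Apriori}),
\begin{equation*}
L(\nu)\ge-\E[S_\nu]-2c\ge a-\E[\ln(\nu^2w_\nu)]-2c\ge a-C(1+\ln a).
\end{equation*}
Fix $a$ so large that the right-hand side is positive. On $\{\nu>n\}$ we have
$\sum_{k=1}^nw_ke^{-S_k}\le e^a\sum_{k=1}^nk^{-2}\le2e^a$. The lower bound in
Lemma \ref{L_quenched} now gives
\begin{equation*}
\Pb(\zeta>n)\ge\E[q_n;\nu>n]\ge\tfrac12e^{-5c-a}\,\Pb(\nu>n).
\end{equation*}
By (\ref{Tail}), $\sqrt n\,\Pb(\nu>n)$ has a positive limit. Hence
$\beta_i>0$. \hfill$\square$

\end{document}
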